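\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dof}{\bfseries\boldmath}
\newcommand{\pe}{p_{\mathrm e}^1}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Plaquette Spheres from Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grimmett and Holroyd showed that, in plaquette percolation with
$p<\mu^{-2}$, the origin is enclosed by a sphere of unoccupied
plaquettes whose radius has an exponential tail. Here $\mu$ is the
connective constant. We give a simpler proof, with the same range of
$p$ and the same rate of decay. The topology is reduced to one
explicit formula, and the path count to a one-step inequality that
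telescopes. A separate argument extends the existence of the sphere to
$p\le 1/15$ in three dimensions, and so improves the lower bound on the
entanglement critical point.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

{\dof Plaquette percolation} is a model of random surfaces in $\R^d$,
$d\ge2$. Tile space by the closed cubes
$Q(v):=v+[-\frac12,\frac12]^d$, indexed by the {\dof sites}
$v\in\Z^d$. Write $|x|$ for the $\ell^1$-norm of $x$, and $\|x\|$ for
its Euclidean norm. Sites $u,v$ with $|u-v|=1$ are {\dof neighbours},
and the face $\pi(u,v):=Q(u)\cap Q(v)$ between them is a
{\dof plaquette}. Under $\P_p$, plaquettes are independently
{\dof occupied} with probability $p$ and {\dof unoccupied} with
probability $1-p$. The union of a set $S$ of plaquettes is denoted
$[S]$.

By a {\dof sphere} we mean a simplicial complex in $\R^d$ homeomorphic
to $\{x:\|x\|=1\}$. Its {\dof inside} is the bounded component of its
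complement. The {\dof radius} of $A\subseteq\R^d$ is
$\rad A:=\sup\{|x|:x\in A\}$. Let $\sigma(k)$ count the $k$-step
self-avoiding paths of $\Z^d$ that start at $0$, and let
$\mu=\mu_d:=\lim_k\sigma(k)^{1/k}$ be the {\dof connective constant}.
By the root test,
$$
\chi(z):=\sum_{k\ge0}\sigma(k)z^k<\infty,\qquad 0\le z<1/\mu.
$$

Our purpose is to give a simpler proof of the following result of
Grimmett and Holroyd \cite[Theorem 1]{GH}.

\begin{thm}\label{sphere}
Let $d\ge2$ and $p<\mu^{-2}$. There is a random set $S$ of unoccupied
plaquettes such that, almost surely, $S$ is finite and $[S]$ is a
sphere whose inside contains $0$. For every $\alpha\in(\mu p,1)$ there
is a finite $C=C(p,d,\alpha)$ for which this set satisfies
\begin{equation}\label{tail}
\P_p\bigl(\rad[S]\ge r\bigr)\le C\alpha^r,\qquad r>0.
\end{equation}
\end{thm}

The proof uses boxes and exponential weights. With more bookkeeping,
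these two tools reach further in three dimensions, where numerically
$\mu_3^{-2}\approx0.046$.

\begin{thm}\label{three}
Let $d=3$ and $p\le1/15$. There is a set $S$ as in the first assertion
of Theorem \ref{sphere} that satisfies \eqref{tail} with $\alpha=2/5$
and an absolute constant $C$.
\end{thm}

This has a consequence for entanglement. A {\dof bond} is the closed
segment between two neighbours of $\Z^3$, and it is occupied when the
unique plaquette that meets it is occupied. A set of bonds is
{\dof $1$-entangled} if no sphere disjoint from its union has points of
that union on both sides. Let $\pe$ be the supremum of those $p$ for
which, almost surely, the origin lies in no infinite $1$-entangled set
of occupied bonds.

\begin{cor}\label{ent}
We have $\pe\ge1/15=0.0666\ldots$.
\end{cor}

The earlier lower bounds known to us are $1/15616$ \cite{H}, $1/597$
\cite{AM}, $\mu_3^{-2}$ \cite{GH}, and $0.06576$ \cite{C}.

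Section \ref{sec:rem} explains what is borrowed and what is simplified.
Section \ref{sec:pfs} contains the whole proof of Theorem \ref{sphere},
and quotes no result about percolation or about the topology of spheres.
Theorem \ref{three} and Corollary \ref{ent} are proved in Section
\ref{sec:crit}, which is not needed for Theorem \ref{sphere}.

\section{Remarks}\label{sec:rem}

\subsection{The original proof}
Our sphere is the one constructed in \cite{GH}. It surrounds the sites
that can be reached from $0$ when steps towards the origin are free and
steps away from it must cross occupied plaquettes. This construction
and the use of a union bound over self-avoiding paths are due to
Grimmett and Holroyd, following related work on Lipschitz surfaces
\cite{DDGHS}. We replace the arguments for its shape and for its size.

For the shape, the proof in \cite{GH} has four stages. The enclosed
region is shown to be strictly star-shaped. This defines, implicitly, a
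radial bijection from the unit sphere to the boundary of the region.
That map is shown to be a homeomorphism on each of finitely many
pieces, and the pieces are glued. Finally the origin is shown to be
inside, the existence of an inside being supplied by a general theorem
of topology. Here we instead write the region as a union of boxes,
\emph{each of which has the origin in its interior}. A homeomorphism of
the whole of $\R^d$ carrying the region to the unit ball can then be
written down, together with its inverse. This replaces all four stages,
and gives a stronger conclusion.

For the size, paths are classified in \cite{GH} by their numbers of
outward and inward steps. The resulting series is estimated for large
$r$ using $\sigma(k)\le(\mu+\epsilon)^k$, and the constant is then
adjusted. Here both kinds of step obey the single inequality
\eqref{step}, so neither classification nor asymptotic estimation is
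needed. The constant is a value of $\chi$, and the hypothesis
$p<\mu^{-2}$ enters only as the statement that the interval
$(\mu p,1/\mu)$ is non-empty.

\subsection{Gauges and weights}
Both devices are classical. The function $g$ below is the Minkowski
gauge, or distance function, of a star body (see
\cite[Chapter IV]{Cas}), and radial rescaling is the usual way to show
that a convex body is a ball. Exponential weights are standard for
branching random walks. They are applied to an iteratively grown
surface in \cite[Section 6]{DDGHS}, and our Section \ref{sec:crit} is
in the spirit of that sketch. The restriction there to one face of each
box resembles the removal of vertical downward steps in \cite{GH2}.

\subsection{Other spheres}
The closest later work known to us is that of Couronn\'e \cite{C}. For
$d\ge3$ and $p<1/(8(d-1))$, he encloses the origin in a sphere that
meets no occupied bond. His spheres need not be unions of plaquettes,
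so his result does not contain Theorem \ref{sphere} or Theorem
\ref{three}. They need not be star-shaped either, and their
construction takes more topological work.

\section{Proofs}\label{sec:pfs}

For a site $v$, let
$$
B(v):=\prod_{i=1}^d\bigl[-v_i^--\tfrac12,\ v_i^++\tfrac12\bigr],
\qquad\text{where } t^\pm:=\max\{\pm t,0\}.
$$
This {\dof box} is the union of the cubes $Q(w)$ for which each $w_i$
lies between $0$ and $v_i$ inclusive.

\begin{prop}\label{ball}
If $K$ is any finite non-empty set of sites, some homeomorphism of
$\R^d$ fixes $0$ and maps $\bigcup_{v\in K}B(v)$ onto
$\{x:\|x\|\le1\}$.
\end{prop}

\begin{proof}
The union is $\{x:g(x)\le1\}$, where
$$
g(x):=\min_{v\in K}\ \max_{1\le i\le d}\ \max\biggl\{
\frac{x_i}{v_i^++\frac12},\ \frac{-x_i}{v_i^-+\frac12}\biggr\}.
$$
On $\R^d\setminus\{0\}$, the ratio $c(x):=g(x)/\|x\|$ is continuous,
positive, and constant along rays from $0$, so it is bounded away from
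$0$ and $\infty$. Hence $x\mapsto c(x)x$ and $x\mapsto x/c(x)$,
extended by $0\mapsto0$, are continuous and mutually inverse. The first
is the required map, because $\|c(x)x\|=g(x)$.
\end{proof}

A {\dof step} is an ordered pair $(u,v)$ of neighbours. It is
{\dof inward} if $|v|=|u|-1$, and {\dof outward} if $|v|=|u|+1$. Draw
an {\dof arrow} $u\to v$ if the step is inward or $\pi(u,v)$ is
occupied. From now on, $K$ is the set of sites that can be reached from
$0$ by following arrows, including $0$ itself.

\begin{lemma}\label{radius}
Let $0<\alpha<1$ and $z:=\max\{\alpha,p/\alpha\}$. Then
$\P_p(\rad K\ge r)\le\chi(z)\,\alpha^r$ for all real $r$.
\end{lemma}

\begin{proof}
Every step satisfies
\begin{equation}\label{step}
\P_p(u\to v)\le z\,\alpha^{|v|-|u|},
\end{equation}
since this reads $1\le z/\alpha$ for an inward step and $p\le z\alpha$
for an outward one. The steps of a self-avoiding path cross distinct
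plaquettes, so these bounds multiply: a given $k$-step self-avoiding
path from $0$ to $v$ follows arrows with probability at most
$z^k\alpha^{|v|}$. Every site of $K$ is the end of a self-avoiding path
from $0$ that follows arrows (take a shortest route). Now sum over the
paths with $|v|\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $S$ consist of the plaquettes $\pi(u,v)$ with $u\in K$ and
$v\notin K$. They are unoccupied, because no arrow leaves $K$.

Since $\mu p<1/\mu$, and \eqref{tail} weakens as $\alpha$ increases, we
may assume that $\mu p<\alpha<1/\mu$. Then $z<1/\mu$ in Lemma
\ref{radius}, so $\chi(z)<\infty$ and $K$ is almost surely finite. As
$\rad[S]\le\rad K+d/2$, the lemma gives \eqref{tail} with
$C=\alpha^{-d/2}\chi(z)$.

Suppose that $K$ is finite, and let $U:=\bigcup_{v\in K}Q(v)$. The
sites whose cubes contain a given point form a connected set, and the
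point is in $\partial U$ exactly when this set meets both $K$ and its
complement. Thus $\partial U=[S]$, which is a finite cubical complex
and hence, after subdivision, a simplicial one. Since inward steps are
arrows, $B(v)\subseteq U$ for every $v\in K$, and so
$U=\bigcup_{v\in K}B(v)$. The homeomorphism of Proposition \ref{ball}
therefore takes $[S]$ to the unit sphere and $0$ to its centre.
\end{proof}

\section{Critical values}\label{sec:crit}

The proof above yields a sphere of unoccupied plaquettes, of radius at
most $\rad K+d/2$, whenever $K$ is finite. To enlarge the range of $p$
when $d=3$, we apply the weights to boxes in place of paths.

\begin{proof}[Proof of Theorem \ref{three}]
Put $\alpha=2/5$. It suffices to show that
\begin{equation}\label{goal}
\P_p(\rad K\ge r)\le116\,\alpha^r,\qquad r>0.
\end{equation}
The set $K$ increases with the set of occupied plaquettes, so we may
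take $p=1/15$. An outward step $e=(u,v)$ has {\dof head} $v$ and
{\dof weight} $\alpha^{-|v|}$, and is called occupied if $\pi(u,v)$ is.
Distinct outward steps cross distinct plaquettes. The
{\dof successors} of $e$ are the steps $(x,y)$ with
$x\in B(v)\setminus B(u)$ and $y\notin B(v)$. They are outward, since
no inward step leaves a box.

We arrange the successors of $e$ in {\dof rows}. After permuting and
reflecting coordinates, $u=(l-1,m,n)$ and $v=(l,m,n)$, with $l\ge1$ and
$m,n\ge0$. Listed by their heads, the rows are
\begin{equation}\label{rows1}
(l+1,j,*)\ \text{ for each }0\le j\le m,\qquad
(l,m+1,*),\qquad (l,-1,*),
\end{equation}
where $*$ runs from $n$ down to $0$, and
\begin{equation}\label{rows2}
(l,*,n+1),\qquad (l,*,-1),
\end{equation}
where $*$ runs from $m$ down to $0$. Along a row, each weight is
$\alpha$ times the one before, and the box of each head contains all
later heads.

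Explore the configuration in rounds. In round $0$, examine the six
steps from the origin and {\dof select} those that are occupied. In
round $h+1$, take every row of successors of every step selected in
round $h$. Examine the members of the row that were not examined in
rounds $0,\dots,h$, and select the first of these that is occupied, if
there is one. Let $L$ consist of $0$ and all sites in the boxes of the
heads of selected steps. Every occupied step that is ever examined has
its head in $L$.

We claim that $K\subseteq L$. Consider a step $(x,y)$ with $x\in L$ and
$y\notin L$. If $x\ne0$, choose a selected step $(u,v)$ with
$x\in B(v)$ from the earliest possible round. Either $u=0$, or $B(u)$
is contained in the box of a head selected in the preceding round. In
both cases $x\notin B(u)$, so $(x,y)$ is a successor of $(u,v)$. Thus,
whether or not $x=0$, the step $(x,y)$ is outward and is examined in
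some round. It is unoccupied because $y\notin L$. So no arrow leaves
$L$, and the claim follows.

Let $W_h$ be the total weight selected in round $h$, and condition on
rounds $0,\dots,h$. Consider a row with $k+1$ members, the first of
weight $w$. Number its unexamined members $i=0,1,\dots$ in order. The
$i$th has weight at most $w\alpha^i$, and is the one selected from this
row with probability $p(1-p)^i$. The mean weight selected from the row
is therefore at most
$$
pw\bigl[1+(1-p)(\alpha+\dots+\alpha^k)\bigr]
=pw\,\frac{73-28\alpha^k}{45}.
$$
Write $s=\alpha^m$ and $t=\alpha^n$. Relative to the weight of $e$, the
first members of the rows \eqref{rows1} have total weight
$$
\alpha^{-1}\bigl[(1+\alpha+\dots+\alpha^m)+1+s\bigr]
=\alpha^{-1}\,\frac{8+s}{3},
$$
and those of the rows \eqref{rows2} have total weight
$\alpha^{-1}(1+t)$. Since $p/\alpha=1/6$, the mean weight selected from
the rows of $e$ is at most the weight of $e$ multiplied by
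\begin{multline*}
\frac16\biggl[\frac{8+s}{3}\cdot\frac{73-28t}{45}
+(1+t)\,\frac{73-28s}{45}\biggr]\\
=\frac{803-11s-5t-112st}{810}\le\frac{803}{810}.
\end{multline*}
Hence $\E_pW_{h+1}\le\frac{803}{810}\,\E_pW_h$. As
$\E_pW_0=6p/\alpha=1$, we obtain $\E_p\sum_hW_h\le810/7<116$.

If $\rad K\ge r>0$, then some selected step has a head $v$ with
$|v|\ge r$, and so $\sum_hW_h\ge\alpha^{-r}$. Markov's inequality now
gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ent}]
Let $p\le1/15$. No occupied bond meets the sphere of Theorem
\ref{three}. A $1$-entangled set of occupied bonds that contains $0$ is
therefore confined to the inside of this sphere, and is finite.
\end{proof}

\end{document}
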